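\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\suc}{\mathrm{Succ}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A short proof of the disjoint union theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the disjoint union theorem of Todorcevic and Tyros for level products of trees. One elementary Baire category construction replaces the Hales--Jewett type theorems and the abstract Ramsey theory of the original argument.
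\end{abstract}

\maketitle

\section{Introduction}

Among the consequences that T. J. Carlson and S. G. Simpson \cite{CS} drew from their dual Ramsey theorem is the following infinite counterpart of Folkman's theorem on disjoint unions (for the latter, see \cite{GRS}).

\begin{thm}[Carlson--Simpson]\label{CS}
Suppose that the subsets of $\omega$ are colored with finitely many colors in a Souslin measurable way. Then there are pairwise disjoint nonempty sets $X_0,X_1,\ldots\subseteq\omega$ such that all the unions $\bigcup_{n\in Y}X_n$ with $\emptyset\neq Y\subseteq\omega$ receive the same color.
\end{thm}

S. Todorcevic and K. Tyros \cite{TT} found a common extension of Theorem \ref{CS} and of the partition theorem of J. D. Halpern and H. L\"auchli \cite{HL}. In it, the role of $\omega$ is played by the level product $\otimes\TT$ of a vector tree $\TT$ (the terminology on trees is recalled in Section \ref{section_notation}). The objects being colored are the members of
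\[\cU(\TT)=\{U\subseteq\otimes\TT:\;U\;\text{has a minimum}\},\]
a space which inherits its topology from $\{0,1\}^{\otimes\TT}$. Given a vector subset $\DD$ of $\TT$, a family $\UU=(U_\ttt)_{\ttt\in\otimes\DD}$ in $\cU(\TT)$ is called a \emph{$\DD$-subspace} if its members are pairwise disjoint and each $U_\ttt$ has minimum $\ttt$. Its \emph{span} $[\UU]$ consists of those unions $\bigcup_{\ttt\in\Gamma}U_\ttt$, with $\Gamma\subseteq\otimes\DD$, that have a minimum. We write $\UU'\leqslant\UU$ for $[\UU']\subseteq[\UU]$. The main result of \cite{TT} reads as follows.

\begin{thm}[Todorcevic--Tyros]\label{main}
Suppose that $\TT$ is a vector tree of infinite height, $\DD$ is a dense vector subset of $\TT$ and $\UU$ is a $\DD$-subspace. Then for every Souslin measurable $\cP\subseteq\cU(\TT)$ there are a vector subset $\DD'$ of $\TT$ and a $\DD'$-subspace $\UU'\leqslant\UU$ for which one of the following holds.
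\begin{enumerate}
\item[(i)] $[\UU']\subseteq\cP$ and $\DD'$ is dense.
\item[(ii)] $[\UU']\cap\cP=\emptyset$ and $\DD'$ is $\ttt$-dense for some $\ttt\in\otimes\TT$.
\end{enumerate}
\end{thm}

The proof in \cite{TT}, which is the only one known to us, has two steps. The first produces a subspace on whose span membership in $\cP$ depends only on the minimum. The second applies the Halpern--L\"auchli Theorem to the minima. Nearly all the work lies in the first step. There, a Hales--Jewett theorem for words indexed by $\otimes\TT$ is established, lifted to infinite dimensions by the abstract Ramsey theory of \cite{To}, and then applied at each node in the course of a fusion.

We keep this plan and its second step, which cannot be avoided, since the Halpern--L\"auchli Theorem is the special case of Theorem \ref{main} in which $\cP$ depends only on the minimum to begin with. Our point is that the first step requires no Ramsey theory. By the Baire property, whether a set with minimum $\ttt$ belongs to $\cP$ can be decided by prescribing its trace on a sequence of finite sets, and each of these, except the first, can be placed outside any given finite set. So different nodes $\ttt$ can be given disjoint sequences. Once the member of the subspace indexed by $\ttt$ has the prescribed traces, adding other members to it does not change them.

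The closest precedent for this argument is the work of H. J. Pr\"omel and B. Voigt \cite{PV}, who used category to extend the dual Ramsey theorem for partitions into $k$ pieces to colorings with the Baire property, reducing it to colorings determined by an initial segment. D. D. Dzhafarov, S. Flood, R. Solomon and L. Westrick \cite[Section 2.1]{DFSW} gave an effective version of that reduction and noted that for $k=2$ only the pigeonhole principle remains. Lemma \ref{canonical} below is the analogue of this reduction for trees. Our device for keeping the finite sets apart, Fact \ref{fact_avoid}, is the familiar step behind M. Talagrand's description of the meager subsets of the Cantor space \cite{Ta} (see also \cite[Section 5]{Bl}).

Section \ref{section_notation} fixes the notation and Section \ref{section_background} collects the classical results that we use. Theorem \ref{main} is proved in Section \ref{section_proof}. In Section \ref{section_remarks} we observe that the proof works under a weaker assumption on $\cP$.

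\section{Notation for trees and level products}\label{section_notation}

We follow the terminology of \cite{TT}, restricted to infinite height.

\subsection{Trees}
All our trees are rooted, finitely branching, of height $\omega$ and without maximal nodes. The $n$-th level $T(n)$ of a tree $T$ is the finite set of nodes with exactly $n$ strict predecessors, and $\suc_T(t)=\{s\in T:s\geqslant t\}$. Distinct nodes of one level have disjoint sets of successors.

A set $D\subseteq T$ is \emph{dense} if it meets infinitely many levels and, writing $D(n)$ for its intersection with the $n$-th of these levels ($n=0,1,\ldots$), every node of $T(n)$ has a successor in $D(n)$. It is \emph{$t$-dense} if $D\cap\suc_T(t)$ is dense in the tree $\suc_T(t)$. If $D$ is dense and $n_0<n_1<\cdots$, then $\bigcup_kD(n_k)$ is dense as well, because every node of $T(k)$ has a successor in $T(n_k)$.

\subsection{Vector trees}
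A \emph{vector tree} is a finite sequence $\TT=(T_1,\ldots,T_d)$ of trees. Its \emph{level product}
\[\otimes\TT=\bigcup_{n\in\omega}T_1(n)\times\cdots\times T_d(n)\]
is again a tree under the coordinatewise order. A \emph{vector subset} of $\TT$ is a sequence $\DD=(D_1,\ldots,D_d)$ of sets $D_i\subseteq T_i$ such that $\{n:D_i\cap T_i(n)\neq\emptyset\}$ does not depend on $i$. We put $\otimes\DD=(D_1\times\cdots\times D_d)\cap\otimes\TT$, and we understand inclusion between vector subsets coordinatewise. We call $\DD$ \emph{dense} if every $D_i$ is dense, and \emph{$\ttt$-dense}, for $\ttt=(t_1,\ldots,t_d)\in\otimes\TT$, if every $D_i$ is $t_i$-dense. For dense $\DD$ we write $\otimes\DD(n)=D_1(n)\times\cdots\times D_d(n)$.

\section{Background material}\label{section_background}

Two classical theorems will be used without proof.

\subsection{The Halpern--L\"auchli Theorem}
The first is the theorem of \cite{HL} in its asymmetric dense set form, which is also the form used in \cite{TT}. See \cite{AFK} and \cite[Chapter 3]{To} for proofs and equivalent formulations.

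\begin{thm}[Halpern--L\"auchli]\label{HL}
If $\EE$ is a dense vector subset of a vector tree $\TT$ and $P\subseteq\otimes\EE$, then some vector subset $\DD'\subseteq\EE$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\otimes\DD'\subseteq P$ and $\DD'$ is dense.
\item[(ii)] $\otimes\DD'\cap P=\emptyset$ and $\DD'$ is $\ttt$-dense for some $\ttt\in\otimes\TT$.
\end{enumerate}
\end{thm}

\subsection{Souslin measurability and the Baire property}
The \emph{Souslin measurable} subsets of a topological space are those generated from the open sets by the Boolean operations and the Souslin operation. A set has the \emph{Baire property} if its symmetric difference with some open set is meager. The second theorem that we need is the following (see \cite[Corollary 29.14]{Ke}).

\begin{thm}[Nikod\'ym]\label{Nikodym}
In every topological space, the $\sigma$-algebra of sets with the Baire property is closed under the Souslin operation.
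\end{thm}

Preimages commute with the Boolean operations and with the Souslin operation. Hence, by Theorem \ref{Nikodym}, the preimage of a Souslin measurable set under a continuous map has the Baire property.

\subsection{Dense open sets}
Let $X$ be a countable set and let $2^X$ be its power set with the product topology. For a partial function $f$ from $X$ to $\{0,1\}$ we put
\[N(f)=\{A\subseteq X:\;A\cap\dom f=f^{-1}(1)\}.\]
A \emph{condition on $X$} is such a function with finite domain. The sets $N(p)$, where $p$ is a condition, form a base of $2^X$. The next two facts are standard.

\begin{fact}\label{fact_decide}
If $\mathcal{A}\subseteq2^X$ has the Baire property, then there are a condition $p$ and dense open sets $G_0\supseteq G_1\supseteq\cdots$ such that $N(p)\cap\bigcap_kG_k$ is either contained in $\mathcal{A}$ or disjoint from $\mathcal{A}$.
\end{fact}
\begin{proof}
Choose an open set $O$ and dense open sets $G_0\supseteq G_1\supseteq\cdots$ such that $\mathcal{A}$ and $O$ agree on $\bigcap_kG_k$. If $O$ is empty, any $p$ works. Otherwise take $p$ with $N(p)\subseteq O$.
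\end{proof}

\begin{fact}\label{fact_avoid}
If $G\subseteq2^X$ is dense open and $F\subseteq X$ is finite, then there is a condition $q$ with $N(q)\subseteq G$ and $F\cap\dom q=\emptyset$.
\end{fact}
\begin{proof}
The finitely many sets $\{A:A\triangle B\in G\}$, where $B\subseteq F$, are dense open, so their intersection contains $N(q')$ for some condition $q'$. Let $q$ be the restriction of $q'$ to $(\dom q')\setminus F$. Every member of $N(q)$ has the form $A\triangle B$ with $A\in N(q')$ and $B\subseteq F$, and therefore lies in $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section_proof}

Let $\TT$, $\DD$, $\UU=(U_\ttt)_{\ttt\in\otimes\DD}$ and $\cP$ be as in Theorem \ref{main}. We shall use the following remark about an arbitrary subspace $(V_\sss)_\sss$: if $\bigcup_{\sss\in\Gamma}V_\sss$ has minimum $\ttt$, then $\ttt\in\Gamma$. Indeed, $\ttt\in V_\sss$ for some $\sss\in\Gamma$, so $\sss\leqslant\ttt$, and $\sss$ itself belongs to the union, so $\sss=\ttt$.

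The next lemma is the first step described in the introduction. Its statement comes from \cite[Section 10]{TT}, and we prove it directly.

\begin{lem}\label{canonical}
There are a dense vector subset $\EE\subseteq\DD$ and an $\EE$-subspace $\VV\leqslant\UU$ such that any two members of $[\VV]$ with the same minimum are either both in $\cP$ or both outside $\cP$.
\end{lem}

\begin{proof}
For $\ttt\in\otimes\DD$ let $X_\ttt=\{\sss\in\otimes\DD:\sss>\ttt\}$ and define $\Phi_\ttt:2^{X_\ttt}\to\cU(\TT)$ by
\[\Phi_\ttt(A)=U_\ttt\cup\bigcup_{\sss\in A}U_\sss.\]
Whether a given node lies in $\Phi_\ttt(A)$ depends on at most one coordinate of $A$. Thus $\Phi_\ttt$ is continuous and $\Phi_\ttt^{-1}(\cP)$ has the Baire property. Fact \ref{fact_decide} gives a condition $p_\ttt$ on $X_\ttt$ and dense open sets $G_{\ttt,0}\supseteq G_{\ttt,1}\supseteq\cdots$ in $2^{X_\ttt}$ such that
\begin{equation}\label{eq_decide}
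\Phi_\ttt\Big(N(p_\ttt)\cap\bigcap_{k}G_{\ttt,k}\Big)\;\text{is either contained in}\;\cP\;\text{or disjoint from}\;\cP.
\end{equation}

We now choose integers $n_0<n_1<\cdots$ and reserve pairwise disjoint finite subsets of $\otimes\DD$, each for a particular node. Only finitely many sets are reserved at each stage. Stage $k=0,1,\ldots$ has two parts.
\begin{enumerate}
\item[(a)] Choose $n_k$, larger than all $n_j$ with $j<k$, so that $\otimes\DD(n_k)$ lies on a higher level than every node reserved so far. For each $\ttt\in\otimes\DD(n_k)$, reserve for $\ttt$ the set $\{\ttt\}\cup\dom p_\ttt$. This set consists of successors of $\ttt$, so the new sets are disjoint from each other and from the earlier ones.
\item[(b)] Take the finitely many nodes $\ttt\in\bigcup_{j\leqslant k}\otimes\DD(n_j)$ one at a time. Using Fact \ref{fact_avoid}, choose a condition $q_{\ttt,k}$ on $X_\ttt$ with $N(q_{\ttt,k})\subseteq G_{\ttt,k}$ whose domain contains no node reserved so far, and reserve $\dom q_{\ttt,k}$ for $\ttt$.
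\end{enumerate}

Let $\EE$ be the dense vector subset with coordinates $E_i=\bigcup_kD_i(n_k)$. For $\ttt\in\otimes\EE$, say $\ttt\in\otimes\DD(n_j)$, we set
\[f_\ttt=p_\ttt\cup\bigcup_{k\geqslant j}q_{\ttt,k},\qquad A_\ttt=\{\ttt\}\cup f_\ttt^{-1}(1),\qquad V_\ttt=\bigcup_{\sss\in A_\ttt}U_\sss.\]
Since no node was reserved twice, $f_\ttt$ is a partial function on $X_\ttt$ and
\begin{equation}\label{eq_disjoint}
\text{the sets}\;\{\ttt\}\cup\dom f_\ttt,\;\text{where}\;\ttt\in\otimes\EE,\;\text{are pairwise disjoint}.
\end{equation}
In particular the sets $A_\ttt$ are pairwise disjoint, and hence so are the sets $V_\ttt$. As $\min V_\ttt=\ttt$, the family $\VV=(V_\ttt)_{\ttt\in\otimes\EE}$ is an $\EE$-subspace. Its members are unions of members of $\UU$, so $\VV\leqslant\UU$.

Let $W=\bigcup_{\sss\in\Gamma}V_\sss$ be a member of $[\VV]$ with minimum $\ttt$, so that $\ttt\in\Gamma$. The set $A=\big(\bigcup_{\sss\in\Gamma}A_\sss\big)\setminus\{\ttt\}$ is contained in $\otimes\DD$ and in $W\setminus\{\ttt\}$. Hence $A\subseteq X_\ttt$ and $W=\Phi_\ttt(A)$. By \eqref{eq_disjoint}, no $A_\sss$ with $\sss\neq\ttt$ meets $\dom f_\ttt$, so $A\cap\dom f_\ttt=f_\ttt^{-1}(1)$. Since the sets $G_{\ttt,k}$ decrease with $k$, it follows that
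\[A\in N(f_\ttt)\subseteq N(p_\ttt)\cap\bigcap_kG_{\ttt,k}.\]
Thus all members of $[\VV]$ with minimum $\ttt$ lie in the set appearing in \eqref{eq_decide}, and the lemma follows.
\end{proof}

The argument now ends as in \cite{TT}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\EE$ and $\VV=(V_\sss)_{\sss\in\otimes\EE}$ be given by Lemma \ref{canonical}. Apply Theorem \ref{HL} to $P=\{\sss\in\otimes\EE:V_\sss\in\cP\}$ to obtain $\DD'\subseteq\EE$, and put $\UU'=(V_\sss)_{\sss\in\otimes\DD'}$. This is a $\DD'$-subspace with $\UU'\leqslant\VV\leqslant\UU$. If $W\in[\UU']$, then $\sss=\min W$ belongs to $\otimes\DD'$, and comparing $W$ with $V_\sss$ we see that $W\in\cP$ if and only if $\sss\in P$. So alternatives (i) and (ii) of Theorem \ref{HL} yield alternatives (i) and (ii) of Theorem \ref{main}, respectively.
\end{proof}

\section{Concluding remarks}\label{section_remarks}

Souslin measurability served only to ensure that each $\Phi_\ttt^{-1}(\cP)$ has the Baire property. Being a continuous injection on a compact space, $\Phi_\ttt$ is a homeomorphism onto its image $\{W\in[\UU]:\min W=\ttt\}$. This image is open in $[\UU]$, since it consists of the members of $[\UU]$ that contain $\ttt$ and none of its finitely many strict predecessors. Therefore Theorem \ref{main} holds whenever $\cP\cap[\UU]$ has the Baire property in the space $[\UU]$. In particular, when $\DD=\TT$ and $U_\ttt=\{\ttt\}$ for all $\ttt$, it holds for every subset $\cP$ of $\cU(\TT)$ with the Baire property.

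The proof of Lemma \ref{canonical} takes advantage of the fact that the members of a subspace may be infinite. It says nothing about colorings of finite words. Thus it does not reprove the Hales--Jewett theorem for level products obtained in \cite{TT}, or the finite multidimensional results of \cite{TT2}, which are of independent interest.

\end{document}
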